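\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\HH}{\mathcal H}
\newcommand{\XX}{\mathcal X}
\newcommand{\MM}{\mathcal M}
\newcommand{\ve}{\varepsilon}
\newcommand{\ee}{\mathbf e}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title[Rational integrable maps of the highest order]
{Rational integrable maps of the highest order for the symmetric Lagrange top}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct an explicit real birational Poisson map which is Liouville
integrable and approximates the physical flow of the symmetric Lagrange top
with order four. Unlike the two-point B\"acklund transformation, it contains
no radicals, and it doubles the order of the known rational integrable
schemes. We prove that four is the highest possible order among rational
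integrable maps which preserve the Lie--Poisson bracket, its Casimir functions
and the vertical angular momentum, and depend analytically on the time step.
\end{abstract}

\maketitle
\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction: the top and its variables}

\noindent
In the rest frame, the motion of the symmetric Lagrange top is governed by
\begin{equation}
\dot J=\alpha\,\ee\times x,\qquad \dot x=J\times x,\qquad \ee=(0,0,1).
\label{top}
\end{equation}
The unit vector $x$ is the axis of the top, $J$ is its angular momentum, and
the constant $\alpha>0$ measures gravity. The phase space
$\MM=\{(J,x):|x|=1\}$ carries the $e(3)$ bracket
\[
\{J_j,J_k\}=\epsilon_{jkl}J_l,\qquad \{J_j,x_k\}=\epsilon_{jkl}x_l,\qquad
\{x_j,x_k\}=0,
\]
with the Casimir function $\ell=J\cdot x$. The Hamiltonian field
$\XX_G=\{\,\cdot\,,G\}$ reads
\[
\dot x=\nabla_JG\times x,\qquad \dot J=\nabla_JG\times J+\nabla_xG\times x,
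\]
and $\exp\XX_G$ denotes its time-one map. The flow \eqref{top} is generated by
\[
\HH=\tfrac12|J|^2+\alpha x_3 ,
\]
and it is integrable because $\{\HH,J_3\}=0$.

We shall use the following invariants of the rotations about $\ee$:
\begin{gather*}
m=J_3,\qquad z=x_3,\qquad y=J_1x_2-J_2x_1,\qquad K=|J|^2,\\
\zeta=1+z,\qquad \sigma=m+\ell,\qquad w=Kz-m\ell .
\end{gather*}
Put $J_\pm=J_1\pm iJ_2$, $x_\pm=x_1\pm ix_2$, and let $\xi=x_+/\zeta$ be the
stereographic coordinate of $x$. Then
\begin{equation}
J_-x_+=\ell-mz+iy,\qquad 1+|\xi|^2=\frac2\zeta\,,\qquad
m+J_-\xi=\frac{\sigma+iy}{\zeta}\,.
\label{id}
\end{equation}
A rotation $\dot x=N\times x$ takes the form
\begin{equation}
\dot\xi=iN_3\xi-\tfrac i2N_++\tfrac i2N_-\xi^2 .
\label{ric}
\end{equation}

Our purpose is to find how accurately \eqref{top} can be approximated by a map
which is at once rational, Poisson and integrable.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
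\section{Integrable discretizations}

\noindent
Kuznetsov, Petrera and Ragnisco \cite{KPR} obtained a real integrable
discretization of the top from a two-point B\"acklund transformation; see
\cite{MPRS} for chains of tops. Their map preserves $\HH$ and $J_3$. It is not
rational, since it involves a square root of a function of the integrals. Its
interpolating Hamiltonian is a nonlinear function of the integrals, and the
physical flow arises in a limit. Zullo \cite{Zu} explained how the parameters
of such maps can be fitted to a fixed orbit by inverting abelian integrals.

Two rational integrable schemes are well known, both with deformed integrals.
The map of Bobenko and Suris \cite{BS}, extended to Gaudin models in
\cite{PS}, is Poisson, and it has order two once its kick is split in two
halves. The map of Kimura and Hirota \cite{KH,PPS} also has order two.
Composing steps of different lengths would raise the order, but the factors
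then have different integrals. For the Euler top, Hairer and Vilmart \cite{HV}
reached any order by modifying the Moser--Veselov algorithm, which is
implicit. To our knowledge, neither a rational integrable discretization of
\eqref{top} of order greater than two, nor a bound on the order, has been
given.

Call a function \emph{admissible} if it is a quotient of two polynomials in
the phase variables, with coefficients holomorphic in $h$ near $0$, and the
denominator does not vanish identically at $h=0$. Complex coefficients are
allowed. In the spirit of \cite{Su}, a \emph{rational integrable
discretization} is a family $\Phi_h$ of birational maps of $\MM$ such that:
\begin{itemize}
\item[(i)] its components are admissible, and $\Phi_0$ is the identity;
\item[(ii)] it preserves the Poisson bracket, $\ell$ and $J_3$;
\item[(iii)] it has an admissible integral $\HH_h$ with $\HH_0=\HH$ and
$\{\HH_h,J_3\}=0$.
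\end{itemize}
It has \emph{order} $p$ if $\Phi_h=\exp(h\XX_\HH)+O(h^{p+1})$ at generic
points. No bound is placed on the degrees of $\Phi_h$ and $\HH_h$.

\begin{theorem}\label{T1}
The map $\Phi_h$ in \eqref{Phi} is a real rational integrable discretization
of order four, with the integral \eqref{Hh}. For every real $h$ it is an
analytic diffeomorphism of the set $J_3+\ell\ne0$. On any compact subset of
$\MM$ it is analytic for small $h$, and there, uniformly,
\[
\Phi_h=\exp(h\XX_\HH)+O(h^5),\qquad
\sup_{n\ge0}|\HH\circ\Phi_h^n-\HH|=O(h^4).
\]
\end{theorem}

\begin{theorem}\label{T2}
There is no rational integrable discretization of order five.
\end{theorem}

Theorem \ref{T1} is proved in Section \ref{S3}, and Theorem \ref{T2} in
Sections \ref{S4} and \ref{S5}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{A family of rational integrable maps}\label{S3}

\subsection{Drifts and kicks}
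For a real polynomial $E(s)$ put $E^*(s)=E(-s)$ and
\[
E(ij)=A(K)+ijB(K),\qquad j=\sqrt K .
\]
The \emph{drift} $D_E$ fixes $J$ and turns $x$ about $J$ through the angle
$2\arg E(ij)$:
\begin{equation}
D_E:\quad x\longmapsto x+\frac{2B}{A^2+KB^2}
\bigl(A\,J\times x+B\,J\times(J\times x)\bigr).
\label{drift}
\end{equation}
Its inverse is $D_{E^*}$. A linear $E$ gives the Cayley rotation used in
\cite{BS}. The \emph{kick} $S_\kappa$ fixes $x$ and acts by
\[
S_\kappa:\quad J\longmapsto J+\kappa\,\frac{\ee\times x}{\zeta}\,.
\]
These birational maps are Poisson, since locally they are the time-one maps of
a function of $K$ and of $\kappa\log\zeta$. They preserve $\ell$ and $m$.

On the set $\sigma\neq0$ we have $J\ne0$ and $x\ne-\ee$. After the common
factors of $A$ and $B$ are cancelled, $A^2+KB^2>0$ for $K>0$. So drifts and
kicks are analytic diffeomorphisms of this set.

\subsection{The composite map and its integral}
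From now on $E(s)=\sum_{k=0}^4c_ks^k$ with $c_3c_4\ne0$. Define
\[
\kappa=\kappa(E)=\frac{c_3}{2c_4}\,,\qquad I_E=A(K)\,\zeta+B(K)\,(y-\kappa).
\]
Both $E^*$ and $E^\circ(s)=E(s-\kappa)$ have the parameter $-\kappa$.

\begin{lemma}\label{L1}
$I_{E^*}\circ D_E=I_E$ and $I_{E^\circ}\circ S_\kappa=I_E$.
\end{lemma}

\begin{proof}
Let $W=w-ijy$. Along $\dot x=J\times x$, $\dot J=0$ we have $\dot w=Ky$ and
$\dot y=-w$, hence $\dot W=ijW$. So $D_E$ multiplies $W$ by $E(ij)/E^*(ij)$.
Now
\begin{equation}
I_E=\frac{\re\,[E(ij)W]}{K}+A\Bigl(1+\frac{m\ell}K\Bigr)-\kappa B ,
\label{IW}
\end{equation}
and the last two terms are the same for $E$ and $E^*$. This gives the first
identity.

The polynomial $E-c_4s^2(s+\kappa)^2$ is at most quadratic, so it is a
combination of $1$, $s^2$ and $(s+\kappa)^2$. Thus
$E(s)=\mathcal B(-s^2,-(s+\kappa)^2)$, with $\mathcal B$ affine in each
argument. Since $J\cdot(\ee\times x)=-y$,
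\begin{equation}
\zeta\,(K\circ S_\kappa)=(K-\kappa^2)\zeta-2\kappa(y-\kappa).
\label{KS}
\end{equation}
For fixed $\kappa$ the expression $A\zeta+B(y-\kappa)$ is linear in $E$. It
equals $\zeta$ for $E=1$, it equals \eqref{KS} for $E=-(s+\kappa)^2$, and it
is multiplied by $K$ when $E$ is multiplied by $-s^2$. Therefore
\[
I_E=\zeta\,\mathcal B(K,K\circ S_\kappa).
\]
Likewise $I_{E^\circ}=\zeta\,\mathcal B(K\circ S_{-\kappa},K)$, and the second
identity follows.
\end{proof}

Let $\Pi$ be the rotation of $J$ and $x$ through $\pi$ about $\ee$. It
commutes with all drifts and kicks. Put
\begin{equation}
\Sigma_E=\Pi\circ S_{-\kappa}\circ D_F\circ S_{-\kappa},\qquad
F(s)=E(-s-\kappa).
\label{Sig}
\end{equation}
We have $(E^*)^\circ=F$ and $(F^*)^\circ=E$. Applying Lemma \ref{L1} along the
closed chain $E\to E^*\to F\to F^*\to E$, we obtain
\[
I_E\circ\Sigma_E\circ D_E=I_E .
\]
Hence $\Sigma_E\circ D_E$ is a four-parameter family of real birational
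Poisson maps with the commuting integrals $I_E$ and $J_3$. The alternation of
two steps, which fix $K$ and $K\circ S_{\pm\kappa}$, is modelled on the QRT
construction \cite{QRT,Du}.

\subsection{Explicit form of the composite map}
The factors of \eqref{Sig} are singular at $x=-\ee$ and as $\kappa\to\infty$,
but these singularities cancel. Let $c_0=1$ and $\ve=1/\kappa$. We claim that
$\Sigma_E$ is given by $\tilde J_3=J_3$ and
\begin{equation}
\tilde J_++J_+=\Theta,\qquad \tilde\xi-\xi=i\ve\Theta,\qquad
\Theta=\frac{2J_++ifx_+}{1-i\ve\sigma+\frac12\ve f\zeta}\,,
\label{expl}
\end{equation}
where
\begin{equation}
f=\ve(\eta-K),\quad
\eta=\frac{c_1-\ve\hat\zeta}{c_3-\ve(c_2-\frac12\ve c_1)\hat\zeta}\,,\quad
\hat\zeta=\frac{\zeta}{1+\ve y+\frac12\ve^2K\zeta}\,.
\label{f}
\end{equation}

Indeed, after the first kick the momentum is $N$, with $N_3=m$ and
$N_+=J_+-i\kappa\xi$. By \eqref{KS}, the number $M=\kappa+i|N|$ satisfies
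\[
M^2-2\kappa M+\varrho=0,\qquad
\varrho=K+\frac{2\kappa(y+\kappa)}\zeta=\frac{2\kappa^2}{\hat\zeta}\,.
\]
Since $c_4M^4-c_3M^3=-c_4\varrho M^2$ and $M=\frac12\ve(M^2+\varrho)$,
\[
F(i|N|)=E(-M)=(c_2-\tfrac12\ve c_1-c_4\varrho)M^2+1-\tfrac12\ve c_1\varrho .
\]
This is a real multiple of $M^2+\eta$. So for $D_F$ we may use
$A=2\kappa^2-\varrho+\eta$ and $B=2\kappa$. By \eqref{ric}, the drift sends
$\xi$ to
\[
\xi'=\frac{(A+iBm)\xi-iBN_+}{A-iBm-iBN_-\xi}\,.
\]
By \eqref{id} and its complex conjugate, the numerator and the denominator are
\[
-\frac{2\kappa^2}\zeta
\Bigl[(1-i\ve\sigma-\tfrac12\ve f\zeta)\xi+2i\ve J_+\Bigr],\qquad
\frac{2\kappa^2}\zeta\Bigl[1-i\ve\sigma+\tfrac12\ve f\zeta\Bigr].
\]
The second kick and $\Pi$ give $\tilde\xi=-\xi'$ and
$\tilde J_+=-J_++i\kappa(\xi+\xi')$. This is \eqref{expl}.

\subsection{The composite map as a fourth-order scheme}
Choose
\begin{equation}
\ve=\frac{\alpha h^3}{24}\,,\quad \tau=\frac h2+\ve,\quad
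E(s)=1+\tau s+\frac{\tau^2s^2}2+\frac{\tau^3s^3}6\Bigl(1+\frac{\ve s}2\Bigr),
\label{par}
\end{equation}
so that $\kappa(E)=1/\ve$, and put $G(s)=E(s/2)$. Let $R$ be the rotation
about $\ee$ which multiplies $J_+$ and $x_+$ by
\[
\frac{1-i\ve(m+\ell/2)}{1+i\ve(m+\ell/2)}\,.
\]
It is the time-one map of a function of $m$ and $\ell$. Our map is
\begin{equation}
\Phi_h=R\circ D_G\circ\Sigma_E\circ D_E\circ D_G^{-1},
\label{Phi}
\end{equation}
and by the above it is birational and Poisson, with the integrals $J_3$ and
\begin{equation}
\HH_h=\alpha\bigl(I_E\circ D_G^{-1}+\kappa\tau-1+\tfrac12\tau^2m\ell\bigr).
\label{Hh}
\end{equation}
Conjugating a method and modifying its kick are familiar ways of raising the
order \cite{HLW}. Here both are done within an integrable family.

The ratio $\ve/c_3$ is analytic at $h=0$, with the value $2\alpha$. Hence $f$
and $\Theta$ are analytic in $(J,x,h)$ near $\MM\times\{0\}$. A translation of
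$\xi$ is a M\"obius map, analytic on the whole sphere. So $\Sigma_E$ and
$\Phi_h$ are analytic near $\MM\times\{0\}$ too, and it is enough to compare
Taylor coefficients at generic points.

\emph{The drifts.} From \eqref{par}, $\arg E(ij)=\tau j+O(h^5)$. Therefore
$D_G$ and $D_E\circ D_G^{-1}$ both equal $\exp(\tau\XX_{K/2})+O(h^5)$.

\emph{The map $\Sigma_E$.} Expanding \eqref{f} gives
\[
\ve\eta=\alpha h\Bigl(1-\frac{\alpha h^2}4\Bigr)
\Bigl(1-\frac{\alpha h^2z}{12}\Bigr)
\Bigl(1+\frac{\alpha h^2\zeta}4\Bigr)+O(h^5)
=\alpha h+\frac{\alpha^2h^3z}6+O(h^5).
\]
Modulo $h^4$, the formulae \eqref{expl} become
\[
\tilde J_+=J_++i\Bigl(\alpha h+\frac{\alpha^2h^3z}6-\ve K\Bigr)x_+
+2i\ve\sigma J_+,\qquad \tilde\xi=\xi+2i\ve J_+ .
\]
The Hamiltonian $\sigma^2-K\zeta$ generates $\dot J_+=2i\sigma J_+-iKx_+$ and,
by \eqref{ric} and \eqref{id},
\[
\dot\xi=2i\sigma\xi-i\zeta(2m\xi-J_++J_-\xi^2)=2iJ_+ .
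\]
So, modulo $h^4$,
\begin{equation}
\Sigma_E=\exp\XX_V,\qquad
V=h\alpha z+\frac{\alpha^2h^3}{12}z^2+\ve(\sigma^2-K\zeta).
\label{V}
\end{equation}
The change $h\to-h$ replaces $E,\kappa,F$ by $E^*,-\kappa,F^*$, and so it
inverts $\Sigma_E$. The formal logarithm of $\Sigma_E$ is thus odd in $h$, and
\eqref{V} holds modulo $h^5$.

\emph{The product.} We have
\[
\{\{z,K/2\},K/2\}=-w,\qquad \{\{K/2,z\},z\}=1-z^2 .
\]
By the symmetric Baker--Campbell--Hausdorff formula \cite[III.4]{HLW}, the map
$R^{-1}\circ\Phi_h$ is, modulo $h^5$, the time-one map of
\[
\tau K+V+\frac{\alpha h^3}{24}\,w+\frac{\alpha^2h^3}{12}(1-z^2)
=h\HH+\ve(\sigma^2-m\ell)+\frac{\alpha^2h^3}{12}\,.
\]
The term $\ve(\sigma^2-m\ell)$ commutes with $\HH$. It generates the rotation
about $\ee$ through $\ve(2m+\ell)$, which $R$ cancels up to $O(h^9)$. Hence
$\Phi_h=\exp(h\XX_\HH)+O(h^5)$.

\emph{The energy.} We have
\begin{gather*}
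E(ij)\frac{G^*(ij)}{G(ij)}=1+O(h^4),\qquad A=1-\frac{\tau^2}2K+O(h^4),\\
\kappa(\tau-B)=\frac{\tau^3K}{6\ve}
=\Bigl(\frac1{2\alpha}+\frac{\tau^2}2\Bigr)K+O(h^4).
\end{gather*}
So $\HH_h$ is analytic near $\MM\times\{0\}$, and \eqref{IW} gives
$\HH_h=\HH+O(h^4)$. The sets $\HH\le C$ are compact. Let an orbit start in
such a set, with $h$ small. As long as an iterate has $\HH\le C+1$, the next
one has $\HH\le C+2$. Conservation of $\HH_h$ then puts its energy within
$O(h^4)$ of the initial value. Induction completes the proof of
Theorem \ref{T1}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{From an integrable map to an elliptic surface}\label{S4}

\noindent
Now let $\Phi_h$ be any rational integrable discretization of order at least
one. For the standard theory of elliptic surfaces we refer to
\cite{BHPV,Du,SS}.

\subsection{Reduction}
The map is Poisson and preserves $J_3$, so it commutes with the rotations
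about $\ee$. By \eqref{id}, their rational invariants are generated by
$z,y,m,\ell$. Fix generic values of $m$ and $\ell$. We obtain an admissible
birational map $\phi$ of the $(z,y)$-plane, which preserves $\HH_h$ and
\[
\omega=\frac{dz\wedge dy}{1-z^2}\,.
\]
The curve $\HH=u$ is $y^2=2(u-\alpha z)(1-z^2)-m^2-\ell^2+2m\ell z$, and on it
$\dot z=y$. The substitution $X=\alpha z/2-u/6$, $Y=\alpha y/2$ brings it to
\begin{equation}
Y^2=4X^3-g_2X-g_3,\qquad dt=dX/Y,
\label{W}
\end{equation}
with
\begin{equation}
g_2=\frac{u^2}3+\alpha(\alpha-m\ell),\quad
g_3=\frac{u^3}{27}-\frac{\alpha(2\alpha+m\ell)}6\,u
+\frac{\alpha^2(m^2+\ell^2)}4\,.
\label{g0}
\end{equation}
Its discriminant $\Delta=g_2^3-27g_3^2$ is a quartic with the leading term
$\alpha^2u^4$.

\subsection{Weierstrass form of the deformed curves}

\begin{lemma}\label{L2}
The map $\phi$ has an admissible integral $u=\HH+O(h)$ with the following
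properties. Its generic level curve, together with the time form $dt$ of
$\XX_u$, is isomorphic to \eqref{W}, where $g_2,g_3$ are polynomials in $u$
with
\[
\deg g_2\le3,\qquad \deg g_3\le5 .
\]
Their coefficients are holomorphic in $h$ and reduce to \eqref{g0} at $h=0$.
The map $\phi$ is the translation by a nonzero point $P=(X_P,Y_P)$, whose
coordinates are rational in $u$, with Puiseux series in $h$ as coefficients.
\end{lemma}

\begin{proof}
Let $\Bbbk$ be the field of convergent Laurent series in $h$. Its algebraic
closure $\bar\Bbbk$ consists of the convergent Puiseux series.

\emph{The integral.} By L\"uroth's theorem, the algebraic closure of
$\Bbbk(\HH_h)$ in $\Bbbk(z,y)$ is a field $\Bbbk(u)$. The generic level curve
of $u$ is then geometrically irreducible. Multiply $u$ by a power of $h$ to
make it admissible. If $u|_{h=0}$ is constant, subtract this constant and
divide by $h$. This lowers the order of $du$ in $h$, so after finitely many
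steps $u|_{h=0}$ is not constant. Write $\HH_h=r_h(u)$. At $h=0$ we get
$\HH=r_0(u|_{h=0})$, and $r_0$ has degree one because the generic level curves
of $\HH$ are irreducible. Replacing $u$ by $r_0(u)$, we have $u=\HH+O(h)$ and
$r_h=\mathrm{id}+O(h)$. As $r_h$ is locally injective and $\phi$ is near the
identity, $u\circ\phi=u$.

\emph{The genus.} Let $u_*$ lie outside a finite set. From the elliptic curve
$\HH=u_*$ remove small discs around infinity and around the zeros of the
denominators of $u$, $\phi$ and $\omega$ at $h=0$. What remains is a compact
surface of genus one with boundary. It persists in the level curves for
$(u,h)$ near $(u_*,0)$; we call it the \emph{core}. So the genus is at least
one, and the periods of $dt$ on the core are holomorphic in $(u,h)$.

On the other hand, $\phi^N=\mathrm{id}+Nh\XX_\HH+O(h^2)$, so $\phi$ has
infinite order. Hence the genus is one, and $\phi$ is a translation without
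periodic points. It preserves $dt$, and thus the divisor of $dt$ is empty. The
invariants $g_2,g_3$ of $dt$ are determined by its periods. They are therefore
holomorphic near $(u_*,0)$ and equal to \eqref{g0} at $h=0$.

\emph{The poles of $\omega$.} Let $S$ be the relatively minimal model of the
fibration $u$ over $\bar\Bbbk$. Let $S_c$ be its fibres and $N_c$ their
multiplicities. The divisor of $\omega=dt\wedge du$ is contained in fibres.
Since $S$ is rational, Kodaira's canonical bundle formula gives
\[
\operatorname{div}\omega=\sum_c\Bigl(k_c+1-\frac1{N_c}\Bigr)S_c,\qquad
k_c\in\mathbb Z,\qquad \sum_ck_c=-1 .
\]
On $\mathbb P^2$ the form $\omega$ has no zeros, and each level set of $u$
contains a curve. So no coefficient above is positive. It follows that
$k_c=-1$ for exactly one value $c=u_\infty$, and that all other fibres have
$k_c=0$ and $N_c=1$.

The three polar lines of $\omega$ in $\mathbb P^2$ are concurrent, and blowing
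up their common point produces a double pole. This is impossible for a form
with simple poles along a smooth or nodal curve. So $S_{u_\infty}$ is not a
multiple of a fibre of type $I_n$, $n\ge0$. Hence it is of additive type and
is not multiple. Now $-S_{u_\infty}$ is a canonical divisor, and any
$(-1)$-curve is a section. In a coordinate with its pole at $u_\infty$, the
minimal Weierstrass model has $\deg g_2\le4$ and $\deg g_3\le6$. Both
inequalities are strict, because the fibre at infinity is additive.

Suppose that $u_\infty\in\Bbbk\cup\{\infty\}$ were bounded as $h\to0$. In the
coordinate $u$, the invariant $g_2$ would be $(u-u_\infty)^8$ times a cubic in
$(u-u_\infty)^{-1}$. Its limit would have a zero of order at least five,
contrary to \eqref{g0}. So $u_\infty\to\infty$, and $u/(1-u/u_\infty)$ is the
required integral.
\end{proof}

Notice that $\HH_h=\HH$ is impossible. The curve \eqref{W} would not depend on
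$h$, and $P$ would vary continuously in its Mordell--Weil group, which is
countable. So one must either use radicals, as in \cite{KPR}, or deform the
energy.

\subsection{Far singular fibres}
Below, $h\to0^+$, and $\asymp$ means that the ratio of the moduli is bounded
above and away from zero. Let $g_{k,j}$ be the coefficient of $u^j$ in $g_k$.
Put
\[
\lambda=\min\bigl(\ord_hg_{2,3},\ \ord_hg_{3,4},\ \tfrac12\ord_hg_{3,5}\bigr)>0,
\qquad L=h^{-\lambda}.
\]
If these three coefficients vanish identically, we speak of the
\emph{degenerate case} and put $\lambda=3$.

The zeros of $\Delta$ are Puiseux series, and four of them are bounded. Let
$u_1,\dots,u_n$ be those which tend to infinity and are $o(L)$, counted with
multiplicity. In the degenerate case $\deg\Delta\le6$, so $n\le2$.

Otherwise, put $u=LU$. Then $L^{-2}g_2$ and $L^{-3}g_3$ tend to
\begin{equation}
\bar g_2=\frac{U^2}3(1+2\gamma U),\qquad
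\bar g_3=\frac{U^3}{27}(1+\gamma_1U+\gamma_2U^2),
\label{lim}
\end{equation}
where $\gamma,\gamma_1,\gamma_2$ are not all zero. The limit discriminant is
\[
\frac{U^7}{27}\bigl[6\gamma-2\gamma_1+(12\gamma^2-\gamma_1^2-2\gamma_2)U
+(8\gamma^3-2\gamma_1\gamma_2)U^2-\gamma_2^2U^3\bigr].
\]
If the first two coefficients in the bracket vanish, then
\begin{equation}
\gamma_1=3\gamma,\qquad \gamma_2=\tfrac32\gamma^2,\qquad \gamma\ne0,
\label{spec}
\end{equation}
and the third one is $-\gamma^3\neq0$. The order of the limit discriminant at
$U=0$ is $4+n$. Also $\Delta(cL)\asymp L^6$ for small fixed $c\neq0$, while
factoring $\Delta$ gives $\Delta(cL)\asymp L^4\prod(L/u_j)$. Thus, outside the
degenerate case,
\begin{equation}
3\le n\le5,\qquad u_1\cdots u_n\asymp L^{n-2}.
\label{count}
\end{equation}
If $n=5$, then \eqref{spec} holds and $\lambda=\ord_hg_{2,3}$ is an integer.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
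\section{The order barrier}\label{S5}

\noindent
Suppose that $\Phi_h$ has order five. We compare $\phi$ with the exact flow
through two invariants, the modulus of the curve and the rotation angle, both
regarded as functions of the action. The treatment of the far singular fibres
is suggested by the decoupling of heavy masses in Seiberg--Witten theory
\cite{SW}, but no result of that theory is used.

\subsection{The action variable}
Fix a large $r_0$ and a small $c>0$. We may assume that each zero of $\Delta$
and each pole of $X_P$ is either $o(L)$ or larger than $2cL$ in modulus. On the
annulus $r_0\le|u|\le cL$ the functions $3g_2/u^2$ and $27g_3/u^3$ are
$1+O(\delta)$, where $\delta=h+|u|^{-1}+|u|/L$ is uniformly small. Consider
the equations
\[
g_2=\frac{\Omega^4}{12}\,\mathsf E_4(q),\qquad
g_3=\frac{\Omega^6}{216}\,\mathsf E_6(q),
\]
where $\mathsf E_4=1+240q+\cdots$ and $\mathsf E_6=1-504q-\cdots$ are the
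Eisenstein series. By the inverse function theorem they have a holomorphic
solution $\Omega^2=2u(1+O(\delta))$, $q=O(\delta)$. Moreover,
\begin{equation}
\Delta=\Omega^{12}q\prod_{k\ge1}(1-q^k)^{24}.
\label{disc}
\end{equation}
For $q\ne0$, the function $Z=\exp(i\Omega t)$ identifies the curve \eqref{W}
with $\mathbb C^*/q^{\mathbb Z}$. Near a zero of $q$, a meromorphic section is
represented by a single-valued meromorphic function $Z$, unique up to powers
of $q$. This is the Kodaira--Tate description of a fibre of type $I_n$
\cite[Ch.~V]{BHPV}, \cite[Ch.~V]{Si}.

Pass to the double cover $\mu=\sqrt{2u}$, on which $\Omega=\mu(1+O(\delta))$
is odd. The \emph{action} $a$ is the odd primitive of $du/\Omega$. We have
$da/d\mu=1+O(\delta)$, and integration along a half-circle gives
$a=\mu(1+O(\delta))$. Two points of an annulus can be joined inside it by a
path at most $\pi/2$ times as long as their distance, so $a$ is injective. We
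use it as the coordinate on a neighbourhood of a smaller annulus
\[
\mathcal A=\{r_1\le|a|\le c'\sqrt L\},
\]
with $r_1,c'$ independent of $h$. By \eqref{disc}, the zeros of $q$ in
$\mathcal A$ are $a=\pm1/\beta_j$, where
\begin{equation}
\beta_j^2=\frac{1+o(1)}{2u_j}\,,\qquad j=1,\dots,n .
\label{beta}
\end{equation}
A subscript $0$ will refer to the curves \eqref{g0} of the top. For them,
$\Omega_0(a)=a+O(1/a)$, and $a^4q_0(a)$ is holomorphic and nonzero for
$r_1\le|a|\le\infty$.

On the core, $\phi=\exp(t\XX_u)$ with a unique small $t=t(u,h)$, holomorphic
in $(u,h)$. The assumption on the order gives $t\XX_u=h\XX_\HH+O(h^6)$, that
is, $d\HH=(t/h)\,du+O(h^5)$. Hence
\[
\HH=\psi(u)+O(h^5),\qquad t=h\psi'(u)+O(h^6),
\]
where $\psi=u+O(h)$ is a uniquely determined polynomial of degree at most four
in $h$. Modulo $h^5$, the periods of $dt$ are therefore those of the top at the
energy $\psi(u)$, multiplied by $\psi'(u)$. Thus
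\[
q=q_0\circ\psi+O(h^5),\qquad \Omega\psi'=\Omega_0\circ\psi+O(h^5),\qquad
a=a_0\circ\psi+O(h^5).
\]
There is no constant of integration in the last formula, as both sides are
odd. On the circle $|a|=r_1$ we conclude that
\begin{equation}
q=q_0(a)+O(h^5),\qquad \Omega t=h\,\Omega_0(a)+O(h^6).
\label{match}
\end{equation}

\subsection{Order conditions}
The local representatives $Z$ of the point $P$ form an unramified covering of
$\mathcal A$. This covering is trivial, because $\exp(i\Omega t)$ is a section
over the inner circle. So this section extends to a meromorphic function
$Z(a)$ on $\mathcal A$. It satisfies $Z(a)Z(-a)=1$, and its zeros and poles
are among those of $q$. Hence there are integers $v_j$ such that
\[
\chi=\log\frac{a^4q}{\prod_j(1-\beta_j^2a^2)}\,,\qquad
\hat\chi=\log\Bigl[Z\prod_j
\Bigl(\frac{1-\beta_ja}{1+\beta_ja}\Bigr)^{v_j}\Bigr]
\]
are holomorphic on $\mathcal A$. The logarithms are single-valued by
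\eqref{match}. The $v_j$ are continuous in small $h>0$, and so constant. Put
\[
p_k=\sum_j\beta_j^{2k},\qquad s_k=\sum_jv_j\beta_j^k .
\]

\begin{lemma}\label{L3}
For $k\ge1$, and for odd $k\ge1$, respectively,
\[
p_k=O(h^5+h^{k\lambda}),\qquad
s_k=\tfrac i2h\,\delta_{k1}+O(h^6+h^{k\lambda/2}).
\]
\end{lemma}

\begin{proof}
We first show that $\re\chi$ and $\re\hat\chi$ are bounded on the outer
circle. For $\chi$ this follows from \eqref{beta} and from
$a^4q\asymp\prod(1-u/u_j)$, a consequence of \eqref{disc}.

By the choice of $c$, the functions $b\mapsto Z(b\sqrt L)$ omit $0,1,\infty$
on a fixed annulus around $|b|=c'$. By Montel's theorem they form a normal
family. Since $Z(a)Z(-a)=1$, no sequence of them tends to $0$ or to $\infty$.
By Hurwitz's theorem, $\log|Z|$ is then bounded on the outer circle. There the
factors $(1-\beta_ja)/(1+\beta_ja)$ tend to $-1$, so $\re\hat\chi$ is bounded.

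Let $\sum\chi_ka^k$ be the Laurent series of either function. For $k\ge1$ and
$r=c'\sqrt L$,
\[
|\chi_kr^k+\overline{\chi_{-k}}\,r^{-k}|\le2\max_{|a|=r}|\re\chi| .
\]
By \eqref{match} the function is bounded on the inner circle. So, with one
constant $C$,
\begin{equation}
|\chi_{-k}|\le Cr_1^k,\qquad |\chi_k|\le C(c'\sqrt L)^{-k}.
\label{laur}
\end{equation}
Computing on the inner circle by means of \eqref{match}, we find that the
coefficient of $a^{2k}$ in $\chi$ is $p_k/k+O(h^5)$. For odd $k$, the
coefficient of $a^k$ in $\hat\chi$ is $ih\delta_{k1}-2s_k/k+O(h^6)$. Together
with \eqref{laur} this proves the lemma.
\end{proof}

\subsection{An arithmetic lemma}
The principal obstruction comes from the fact that the $v_j$ are integers.

\begin{lemma}\label{L4}
Let $b_1,\dots,b_4\in\mathbb C$, $v_1,\dots,v_4\in\mathbb Z$ and
$S_k=\sum v_jb_j^k$. If
\[
\sum b_j^2=\sum b_j^4=S_3=S_5=0,
\]
then $S_1=0$.
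\end{lemma}

\begin{proof}
We use the classical fact that $X^4+X^2Y^2+Y^4=Z^2$ has no integer solutions
with $XY\ne0$ \cite[Ch.~4]{Mo}.

Suppose that the lemma fails for some $v$, which we take primitive. Let
$\mathcal S\subset\mathbb P^3(\overline{\mathbb Q})$ be the set of solutions
with $S_1\ne0$. It is Galois invariant, and it is nonempty by the
Nullstellensatz. Embed $\overline{\mathbb Q}$ in $\overline{\mathbb Q}_5$. In
this proof $|\cdot|$ is the $5$-adic absolute value, and $\equiv$ is
congruence modulo the maximal ideal.

Take $b\in\mathcal S$ with $\max|b_j|=1$. Then $\prod(T-b_j^2)=T^4+AT+B$, and
$S_{k+8}=-AS_{k+2}-BS_k$. Since $v_j^5\equiv v_j$, we have
$S_{5k}\equiv S_k^5$. Hence $S_1\equiv S_{15}\equiv0$. The recurrence gives
$S_9\equiv0$, and then $BS_7\equiv0$.

\emph{Case $B\not\equiv0$.} All $b_j$ are units, and
$S_1\equiv S_3\equiv S_5\equiv S_7\equiv0$. By Vandermonde's determinant two
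of the $b_j^2$ are congruent. We may renumber, rescale $b$, and change the
signs of a pair $(b_j,v_j)$. So let $b_1=1\equiv b_2$. Then
\[
T^4+AT+B\equiv(T-1)^2(T^2+2T+3).
\]
The last factor is irreducible over $\mathbb F_5$. Taking norms, we get
$b_j^{12}\equiv3$, and hence $b_j^{25}\equiv-b_j$, for $j=3,4$.

By Vandermonde again, $\delta=\max(|v_1+v_2|,|v_3|,|v_4|)<1$, so $v_2$ is a
unit. The equation $S_3=0$ gives $|b_2-1|\le\delta$. Here $\delta>0$, because
$S_1\ne0$. Hence $|b_2^5-1|<\delta$, and $S_5=0$ yields a nontrivial relation
$n_0+n_3b_3^5+n_4b_4^5\equiv0$ over $\mathbb F_5$. Raising it to the power
$25$ shows that $n_0=0$. So the residue of $b_3/b_4$ lies in $\mathbb F_5$,
and $b_3^2\equiv\pm b_4^2$. This is false for the roots of $T^2+2T+3$. So this
case does not occur.

\emph{Case $B\equiv0$.} Exactly one $b_j$ is not a unit, say $b_4$, and the
other three squares are distinct modulo the maximal ideal. From
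$S_1\equiv S_3\equiv S_5\equiv0$ we get $v_1\equiv v_2\equiv v_3\equiv0$. Thus
$v_4$ is the only unit, and the index $4$ is determined by $v$. The numbers
$v_1,v_2,v_3$ are not all zero, for otherwise $b_4=0$ and $S_1=0$. Divide $v$
by a power of $5$ so that $\max_{j\le3}|v_j|=1$.

Normalize $b_3=1$ and put $T=b_4^2$. Then $b_1^2,b_2^2$ are the roots of
\begin{equation}
Y^2+(1+T)Y+1+T+T^2 .
\label{quad}
\end{equation}
So $b_1\equiv\pm\rho$ and $b_2\equiv\pm\rho^2$, where $\rho$ is one of the two
primitive cube roots of unity. The equation $S_5-TS_3=0$ does not contain
$v_4$, and it reduces to $\pm v_1\rho^2\pm v_2\rho+v_3\equiv0$. Since
$\mathbb F_5$ contains no primitive cube root of unity, we get
$\pm v_1\equiv\pm v_2\equiv v_3\not\equiv0$. The signs are thus determined by
$v$, and we may take them positive.

Let a bar denote the conjugation of $\mathbb Q_5(\rho)$. By Hensel's lemma,
$b_1=\varphi(T)$ and $b_2=\bar\varphi(T)$, where $\varphi$ is a power series
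over $\mathbb Z_5[\rho]$ with $\varphi(0)=\rho$. Put
\[
G_k=v_1\varphi^k+v_2\bar\varphi^k+v_3,\qquad G(T)=G_5(T)-TG_3(T).
\]
Our equations are $G(T)=0$ and $v_4b_4^3=-G_3(T)$. We have $G(0)\equiv0$ and
$G'(0)\equiv-G_3(0)\equiv-3v_3\not\equiv0$. So $G$ is an isometry on the disc
$|T|<1$, and it has exactly one zero there, which lies in
$\mathbb Z_5[\rho]$. As $G_3(T)$ is a unit, $b_4\ne0$ and
$b_4=-G_3(T)/(v_4T)$. Each choice of $\rho$ therefore gives at most one
solution, and $\mathcal S=\{b,\bar b\}$.

We claim that $\bar b_4=b_4$. We have $(b_4/\bar b_4)^3\equiv1$. A cyclic
permutation of the indices $1,2,3$, followed by the normalization $b_3=1$,
multiplies the residue of $b_4/\bar b_4$ by $\rho$. So we may assume that
$d=|b_4/\bar b_4-1|<1$. Then
\[
|T-\bar T|=|T|\,d,\qquad |G_3(T)-\bar G_3(\bar T)|=d .
\]
The series $G-\bar G$ is $v_1-v_2$ times a unit, and $\bar G(\bar T)=0$. Hence
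\[
|v_1-v_2|=|G(\bar T)|=|G(\bar T)-G(T)|=|T|\,d .
\]
Since $G_3-\bar G_3$ is divisible by $v_1-v_2$, we obtain
\[
d\le\max(|v_1-v_2|,|T-\bar T|)=|T|\,d .
\]
So $d=0$, as claimed.

It follows that $\bar b=(b_2,b_1,1,b_4)$. The numbers $b_4$ and $b_1b_2$ are
the same at both points of $\mathcal S$, so they are rational. By
\eqref{quad}, $(b_1b_2)^2=1+b_4^2+b_4^4$ with $b_4\ne0$. This contradicts the
classical fact quoted above.
\end{proof}

\subsection{Incompatibility of the order conditions}
By Newton's identities and Lemma \ref{L3}, the $k$-th elementary symmetric
function of the $\beta_j^2$ satisfies
\begin{equation}
e_k=O(h^5+h^{k\lambda}).
\label{ek}
\end{equation}
Outside the degenerate case, $e_n\asymp h^{(n-2)\lambda}$ by \eqref{count}, so
$(n-2)\lambda\ge5$. Recall that $\lambda$ is an integer if $n=5$. Hence
$\lambda>2$, except possibly when $n=5$ and $\lambda=2$. In all cases
$\lambda\geq2$, so that
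\begin{equation}
p_1=O(h^2),\qquad p_2=O(h^4),\qquad s_k=O(h^k)\quad(k=1,3,5).
\label{weak}
\end{equation}
For $\lambda>2$ we have, more precisely,
\begin{equation}
p_1=o(h^2),\quad p_2=o(h^4),\quad s_1\asymp h,\quad s_3=o(h^3),\quad
s_5=o(h^5).
\label{strong}
\end{equation}
Each $|\beta_j|$ is asymptotic to a constant times a rational power of $h$.

\emph{Step 1: if $\lambda>2$, at least three $v_j$ are nonzero.} Otherwise let
only $v_1,v_2$ be possibly nonzero, with $\beta_2=O(\beta_1)$; missing
$\beta_j$ are taken to be zero. Then
\[
\beta_1^2\beta_2^2s_1=(\beta_1^2+\beta_2^2)s_3-s_5 .
\]
As $s_1\asymp h$, we have $h=O(\beta_1)$. So the right side is
$o(\beta_1^2h^3)$, and $\beta_2=o(h)$. But then $v_1\beta_1\asymp h$ and
$s_3\asymp h^3$, contrary to \eqref{strong}. In particular, the degenerate
case is excluded.

Write $\max|\beta_j|\asymp h^\nu$.

\emph{Step 2: $\nu<1$.} Suppose that $\nu\ge1$. If $n=5$, then
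$3\lambda\ge10$, with strict inequality because $\lambda$ is an integer. So in
all cases $\lambda>2$, and at most four of the limits $b_j=\lim\beta_j/h$ are
nonzero. Now \eqref{strong} contradicts Lemma \ref{L4}.

\emph{Step 3: the largest $\beta_j$ have $v_j=0$.} Let
$\beta_1,\dots,\beta_k$ be those of size $h^\nu$, and put
$b_j=\lim\beta_j/h^\nu$. By \eqref{weak},
\[
\sum b_j^2=\sum b_j^4=0,\qquad
\sum v_jb_j=\sum v_jb_j^3=\sum v_jb_j^5=0 .
\]
In particular $k\ge3$. Since $e_k\asymp h^{2\nu k}$, formula \eqref{ek} gives
$2\nu k\ge5$. If $2\nu$ were an integer, we would have $2\nu=1$, $k=n=5$ and
$3\lambda=5$, which is impossible. So $2\nu$ has a denominator $d\ge2$.

The coefficients of $\Delta$ are single-valued in $h$. Hence the leading
coefficients of $u_1,\dots,u_k$ are permuted by multiplication by the $d$-th
roots of unity. By \eqref{beta}, $\prod_{j\le k}(T-b_j^2)$ is then a
polynomial in $T^d$. Its second and third coefficients vanish, and
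$3\le k\le5$. So it equals $T^k-\mathrm{const}$.

If $k=4$, the $b_j$ are, up to signs and a common factor, the numbers
$\exp(\pi ij/4)$, $0\le j\le3$. These are linearly independent over
$\mathbb Q$. If $k=3$ or $5$, they are likewise the $k$-th roots of unity.
Then $\sum v_jb_j=0$ makes the $v_j$ equal, and $\sum v_jb_j^k=0$ makes them
zero. In every case $v_1=\dots=v_k=0$.

At most two $v_j$ remain, so Step 1 shows that $\lambda=2$ and $n=5$. Then
$e_5\asymp h^6$, whence $\nu\le3/5$. The inequality $2\nu k\ge5$ forces $k=5$.
Thus all $v_j$ vanish.

\emph{Step 4: the case $\lambda=2$, $n=5$, $v=0$.} Here $\hat\chi=\log Z$. Put
$b=ha$. By \eqref{laur} and \eqref{match}, along a sequence $h\to0$ the
function $-i\log Z$ converges, for small $b\ne0$, to an odd holomorphic
function $b+O(b^5)$. So the rescaled point
$(h^2X_P(U/h^2),h^3Y_P(U/h^2))$ converges to a point $\bar P$ of the limit
curve \eqref{lim}, \eqref{spec}. This point is rational in $U$, being the
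leading term of a Puiseux expansion in $h$.

On the limit curve $q=O(U^3)$. With $V=\gamma U$ this gives
\[
\Omega=\sqrt{2U}\,\bigl(1+\tfrac12V+O(V^2)\bigr),\qquad
b=\sqrt{2U}\,\bigl(1-\tfrac16V+O(V^2)\bigr).
\]
So the elliptic logarithm of $\bar P$ is
\begin{equation}
\bar t=\frac{b+O(b^5)}\Omega=1-\tfrac23V+O(V^2).
\label{t1}
\end{equation}

Put $X=-\mathsf x/(6\gamma)$ and rescale $Y$ by a constant. The limit curve
becomes
\[
\mathsf y^2=\mathsf x^3-3V^2(1+2V)\,\mathsf x+V^3(2+6V+3V^2).
\]
This is a rational elliptic surface with a fibre of type $I_3^*$ at $V=0$.
That fibre has eight components, so by the Shioda--Tate formula the
Mordell--Weil rank is at most $8-7=1$. The curve contains the point
$Q=(V+V^2,V^3)$. Duplication gives
\[
2Q=\bigl(-2V+\tfrac14V^2,\ \tfrac92V^2+\tfrac18V^3\bigr),\qquad
\mathsf x(4Q)=1+\tfrac{35}{18}V+O(V^2).
\]
The elliptic logarithm $t_{4Q}$ is therefore a nonzero constant times
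\begin{equation}
\mathsf x(4Q)^{-1/2}+O(V^2)=1-\tfrac{35}{36}V+O(V^2).
\label{t2}
\end{equation}
As the rank is at most one, some nontrivial integer combination of $\bar t$
and $t_{4Q}$ is a period. It is bounded as $V\to0$, whereas the nonzero
periods tend to infinity. So it vanishes. But \eqref{t1} and \eqref{t2} are
not proportional. This contradiction proves Theorem \ref{T2}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Concluding remarks}

\noindent
The highest order of a rational integrable discretization of the symmetric
Lagrange top is four. It is attained by the map \eqref{Phi}, one step of which
needs only the arithmetic operations in \eqref{drift}, \eqref{expl},
\eqref{f} and $R$. The upper bound already holds for the reduced motion in the
$(z,y)$-plane, and for maps with complex coefficients.

The hypotheses of Theorem \ref{T2} enter at definite places. Conservation of
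$J_3$ and $\ell$ gives the reduction to the plane. The undeformed bracket makes
the fibre at infinity additive. Analyticity in $h$ makes $\lambda$ an integer
when $n=5$, and it gives the symmetry used in Step 3. We make no claim about
schemes with a deformed bracket, without the rotational symmetry, or with
fractional powers of the step. It would also be of interest to find a Lax
representation for the family $\Sigma_E\circ D_E$.

\begin{thebibliography}{99}
\bibitem{BHPV} W. Barth, K. Hulek, C. Peters and A. Van de Ven,
{\it Compact complex surfaces}, 2nd edition, Springer (2004).
\bibitem{BS} A.I. Bobenko and Yu.B. Suris, {\it Discrete time Lagrangian
mechanics on Lie groups, with an application to the Lagrange top},
Commun. Math. Phys. {\bf 204} (1999), 147--188.
\bibitem{Du} J.J. Duistermaat, {\it Discrete integrable systems. QRT maps and
elliptic surfaces}, Springer (2010).
\bibitem{HLW} E. Hairer, C. Lubich and G. Wanner, {\it Geometric numerical
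integration}, 2nd edition, Springer (2006).
\bibitem{HV} E. Hairer and G. Vilmart, {\it Preprocessed discrete
Moser--Veselov algorithm for the full dynamics of a rigid body},
J. Phys. A {\bf 39} (2006), 13225--13235.
\bibitem{KH} K. Kimura and R. Hirota, {\it Discretization of the Lagrange top},
J. Phys. Soc. Japan {\bf 69} (2000), 3193--3199.
\bibitem{KPR} V.B. Kuznetsov, M. Petrera and O. Ragnisco, {\it Separation of
variables and B\"acklund transformations for the symmetric Lagrange top},
J. Phys. A {\bf 37} (2004), 8495--8512.
\bibitem{Mo} L.J. Mordell, {\it Diophantine equations}, Academic Press (1969).
\bibitem{MPRS} F. Musso, M. Petrera, O. Ragnisco and G. Satta,
{\it B\"acklund transformations for the rational Lagrange chain},
arXiv:nlin/0412017.
\bibitem{PPS} M. Petrera, A. Pfadler and Yu.B. Suris, {\it On integrability of
Hirota--Kimura type discretizations}, Regul. Chaotic Dyn. {\bf 16} (2011),
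245--289.
\bibitem{PS} M. Petrera and Yu.B. Suris, {\it An integrable discretization of
the rational $su(2)$ Gaudin model and related systems}, arXiv:0707.4088.
\bibitem{QRT} G.R.W. Quispel, J.A.G. Roberts and C.J. Thompson,
{\it Integrable mappings and soliton equations II}, Physica D {\bf 34} (1989),
183--192.
\bibitem{SS} M. Sch\"utt and T. Shioda, {\it Mordell--Weil lattices},
Springer (2019).
\bibitem{SW} N. Seiberg and E. Witten, {\it Monopoles, duality and chiral
symmetry breaking in $N=2$ supersymmetric QCD}, Nucl. Phys. B {\bf 431}
(1994), 484--550.
\bibitem{Si} J.H. Silverman, {\it Advanced topics in the arithmetic of
elliptic curves}, Springer (1994).
\bibitem{Su} Yu.B. Suris, {\it The problem of integrable discretization:
Hamiltonian approach}, Birkh\"auser (2003).
\bibitem{Zu} F. Zullo, {\it B\"acklund transformations and Hamiltonian flows},
arXiv:1207.0387.
\end{thebibliography}
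\end{document}
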